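\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Face numbers of cubical complexes with self-crossing walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin asked whether the cubical $h$-vector is nonnegative for Cohen--Macaulay cubical complexes and unimodal for cubical polytopes. We prove both inequalities, in every degree and every dimension, for classes of complexes whose walls may cross themselves. Nonnegativity holds for Cohen--Macaulay complexes over $\mathbb{F}_2$ in which no wall has a quadruple point and the regions around each self-crossing are distinct. Unimodality holds for homology spheres under a stronger condition that still allows double points. In both cases we express the cubical $h$-numbers as ranks of a differential. For arbitrary walls, the two questions remain open.
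\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $K$ be a finite \emph{cubical complex} of dimension $n\ge 2$. Thus $K$ is a regular cell complex whose closed cells are combinatorial cubes, any two of which meet in a common face or not at all. The link $\lk v$ of a vertex $v$ is a simplicial complex on the set of edges at $v$. Write $f_j$ for the number of $j$-dimensional faces of $K$. Following Adin \cite{Adin}, we define the \emph{short cubical $h$-vector} of $K$ by
\[
\sum_{i=0}^n h^{sc}_i t^i=\sum_{j=0}^n f_j\,(2t)^j(1-t)^{n-j},
\]
and we define the \emph{cubical $h$-vector} and the \emph{cubical $g$-vector} by
\[
h^c_0=2^n, \qquad h^c_i+h^c_{i+1}=h^{sc}_i \ \ \text{for $0\le i\le n$}, \qquad g^c_k=h^c_k-h^c_{k-1}\ \ \text{for $1\le k\le \tfrac{n+1}{2}$}.
\]
Adin posed the following two questions \cite[Questions 1 and 2]{Adin}; see also \cite{StanleyProblems}.
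\begin{enumerate}\itemsep 5pt
\item[(Q1)] Is $h^c_k\ge 0$ for all $k$ when $K$ is Cohen--Macaulay?
\item[(Q2)] Is $g^c_k\ge 0$ for all $k$ when $K$ is the boundary of a cubical polytope?
\end{enumerate}

The first question has an affirmative answer when $K$ is shellable \cite{Adin}, and when $k$ is $0$, $1$, $n$, or $n+1$. The case $k=n$ is a theorem of Athanasiadis \cite{Athanasiadis}. By work of Adin, Kalmanovich, and Nevo \cite{AKN}, the second question is what remains of the cubical generalized lower bound conjecture of Babson, Billera, and Chan \cite{BBC}. It was answered for $k=1$ by Blind and Blind \cite{BlindBlind}, and for $k=2$ by Folkerts \cite{Folkerts}, following the case $n=4$ due to Klee \cite{Klee}.

As Hetyei observed, $h^{sc}$ is the sum of the $h$-vectors of the vertex links; see \cite{Adin}. The inequalities for $h^{sc}$ are therefore local. In contrast, $h^c_k$ is an alternating sum in which a single vertex can contribute negatively, so different links have to be compared. We make this comparison along the walls of $K$.

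A \emph{wall} is an equivalence class of edges for the relation generated by being opposite in a square. Geometrically, a wall is an immersed hypersurface made of midcubes, also called a hyperplane; see \cite{BabsonChan,HaglundWise}. Let $W$ be a wall. A \emph{$W$-cube} is a face of $K$ all of whose edges belong to $W$, and the \emph{multiplicity} of $W$ is the largest dimension of a $W$-cube. Thus $W$ is embedded when its multiplicity is one, and it has no quadruple point when its multiplicity is at most three. A \emph{region} of $W$ is a connected component of the graph of $K$ after the edges in $W$ have been deleted. We say that
\begin{enumerate}\itemsep 5pt
\item[(a)] $W$ is \emph{reduced} if the vertices of each $W$-cube lie in distinct regions of $W$, and
\item[(b)] $W$ is \emph{thin} if it is reduced, each vertex lies on at most two edges of $W$, and any two edges of $W$ at a vertex lead to different regions of $W$.
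\end{enumerate}
The first term is borrowed from knot theory, where a diagram is reduced if four distinct regions meet at each crossing. We will assume one of the following conditions on $K$.
\begin{enumerate}\itemsep 5pt
\item[(W1)] Every wall is reduced and has multiplicity at most three.
\item[(W2)] Every facet contains edges of at least $n-1$ different walls.
\end{enumerate}
Under (W1), a facet may meet as few as $n/3$ walls. Under (W2), the walls need not be reduced.

\begin{theorem}[Nonnegativity]\label{thm:nonnegative}
If $K$ is Cohen--Macaulay over $\F$ and satisfies (W1) or (W2), then $h^c_k\ge 0$ for all $k$.
\end{theorem}

Theorem~\ref{thm:nonnegative} is the special case of a family of Morse inequalities in which the lower cohomology vanishes. Set $\beta_j=\dim H^j(K;\F)$ and
\[
\chi_k=\sum_{j=1}^{k-1}(-1)^{k-1-j}\beta_j.
\]

\begin{theorem}[Morse inequalities]\label{thm:morse}
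Suppose that $K$ is connected, $\beta_1=0$, and every vertex link is Cohen--Macaulay of dimension $n-1$ over $\F$. If $K$ satisfies (W1) or (W2), then
\[
h^c_k\ge 2^n\chi_k \ \ \text{for all $1\le k\le n+1$.}
\]
\end{theorem}

When the links are spheres, the Lefschetz property gives inequalities for the cubical $g$-vector.

\begin{theorem}[Generalized lower bound]\label{thm:lower}
Suppose that $K$ is connected, $\beta_1=0$, and every vertex link is a homology $(n-1)$-sphere over $\F$. If every wall is thin, then
\[
g^c_k\ge 2^{n+1}\chi_k \ \ \text{for all $1\le k\le \tfrac{n+1}{2}$.}
\]
\end{theorem}

\begin{corollary}\label{cor:sphere}
If $K$ is a cubical homology sphere over $\F$ with thin walls, then $g^c_k\ge 0$ for all $k$. In particular, (Q2) has an affirmative answer for cubical polytopes with thin walls.
\end{corollary}

These results do not settle (Q1) or (Q2) in full. They require neither a shelling nor a geometric realization, but we do not know how to remove the conditions on the walls. Remark~\ref{rem:limit} explains where the argument stops.

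In Section~\ref{sec:examples}, we construct spheres and balls with self-crossing walls to which the theorems apply. In Section~\ref{sec:module}, we equip the direct sum $M$ of the face rings of the vertex links, taken in characteristic two, with a differential $\partial$ that computes the cohomology of $K$. Each function on the vertices defines two operators of degree one on $M$, one acting on the left and one on the right. In Section~\ref{sec:reductions}, we show that the quotient $A$ of $M$ by a commuting system of parameters satisfies
\[
\dim A^i=h^{sc}_i \ \ \text{and} \ \ \dim H^i(A,\partial)=2^n\beta_i.
\]
It follows that $h^c_k-2^n\chi_k$ is the rank of $\partial\colon A^{k-1}\to A^k$. In Section~\ref{sec:proofs}, we construct the parameters. A linear form whose coefficients are constant on walls cannot tell apart two sheets of one wall. Left and right operators supply the missing parameters at double and triple points.

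The use of linear systems of parameters follows Stanley \cite{StanleyBook}, and the use of flabby sheaves on a face poset follows \cite{BBFK}. The commutation condition in Lemma~\ref{lem:commute} is the parallel diagonal condition that defines discrete Moutard nets \cite{BobenkoSuris}. The closest precedent known to us is the approach to $g^c_2$ by bipartite rigidity \cite{KNN,Folkerts}: the $2^n$-dimensional space $H^0(A,\partial)$ is an analogue of the space of motions in \cite{Folkerts}. The only deep input is the Lefschetz theorem for simplicial homology spheres, recalled as Theorem~\ref{thm:lefschetz}. It is needed only for Theorem~\ref{thm:lower} and its corollary.

\section{Examples}\label{sec:examples}

Every square contains an even number of edges of a given wall $W$, so the indicator function of $W$ is a cocycle over $\F$. If $\beta_1=0$, there is therefore a \emph{side function}
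\[
s_W\colon \{\text{vertices of $K$}\}\longrightarrow \F
\]
whose values at the two ends of an edge differ exactly when the edge belongs to $W$. In this case every embedded wall is reduced, and every wall with at most one edge at each vertex is thin.

\begin{example}\label{ex:surface}
The square antiprism has eight vertices, sixteen edges, and ten faces. Divide each of its two squares into two triangles, and divide every triangle into three quadrilaterals by joining its center to the midpoints of its sides. Now pull the ten faces apart. Insert a strip of two squares along each of the sixteen edges and one square at each of the eight vertices. The result is a cubical $2$-sphere $\Sigma$.

Let $W$ be the set of edges of $\Sigma$ that join two different faces of the antiprism. Label the vertices of the antiprism by $\mathbb{Z}/8$, so that $i$ is adjacent to $i\pm1$ and $i\pm2$. A walk that continues along the opposite edge at each vertex takes steps $+2,+1,+2,+1,\ldots$, and so it traverses all sixteen edges. It follows that $W$ is a single wall, which crosses itself in the eight squares inserted at the vertices. Its regions are the ten faces of the antiprism. The four faces at a vertex of the antiprism are distinct, so $W$ is thin.

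Every other edge of $\Sigma$ is a copy of a segment joining the barycenters of two simplices $\rho$ and $\rho\cup\{u\}$ of the triangulation. The vertex $u$ is constant along a wall. Hence every wall other than $W$ has at most one edge at each vertex, and all walls of $\Sigma$ are thin.
\end{example}

\begin{example}\label{ex:sphere}
Let $D$ be the disc obtained from $\Sigma$ by removing the interior of a square with no edge in $W$. For $n\ge 3$, let $K$ be the boundary of $D\times[0,1]^{n-1}$, a cubical $n$-sphere. The edges of $K$ that project to edges of $W$ form a single wall, whose regions are the preimages of the regions of $W$. This wall is thin and has multiplicity two. Every other wall has at most one edge at each vertex. Thus Corollary~\ref{cor:sphere} applies to spheres with a self-crossing wall in every dimension $n\ge2$.
\end{example}

\begin{example}\label{ex:triple}
Let $S$ be a $W$-cube of dimension two in $D$. Take a $3$-cube $C$ and two copies of $D\times[0,1]$, and glue the two copies of $S\times\{0\}$ to two adjacent facets of $C$. This gives a cubical $3$-ball $B$ in which the two copies of $W\times\{0,1\}$ and all twelve edges of $C$ form one wall. Each region in either copy of $D\times[0,1]$ contains at most one vertex of $C$. The gluing therefore merges no two regions of the same copy, and the vertices of $C$ lie in distinct regions. So this wall is reduced of multiplicity three, and the other walls are embedded.

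Products of copies of $B$, $D$, and $[0,1]$ are balls that satisfy (W1). The facet $C^r$ of the $3r$-dimensional ball $B^r$ meets only $r$ walls.
\end{example}

The inequality in Theorem~\ref{thm:lower} does not hold for all closed cubical manifolds.

\begin{example}\label{ex:failure}
Let $T$ be the closed surface formed by the squares of $[0,1]^8$ with directions $\{i,i+1\}$ for $i\in\mathbb{Z}/8$. It has $256$ vertices, $1024$ edges, and $512$ squares, so its first Betti number is $258$. Let $K$ be the product of $T$ with a cycle of length three. Then $f_0=768$, $f_1=3840$, and $\beta_1=259$, so
\[
g^c_2=2f_1-5f_0+16=3856<4144=2^4\chi_2.
\]
\end{example}

\section{The link module}\label{sec:module}

Let $\kk$ be a field of characteristic two. We regard the set of nonempty faces of $K$ as a topological space whose open sets are the subcomplexes. The stalk of a sheaf at a face $\sigma$ is its space of sections over the complex of faces of $\sigma$. Cellular cochains form a flabby resolution of the constant sheaf $\kk$, so the $i$-th cohomology of the constant sheaf has dimension $\beta_i$.

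\subsection{Walks}
A \emph{direction} of a face $\sigma$ is a class of parallel edges of $\sigma$. For a direction $i$ and a vertex $v$ of $\sigma$, let $\tau_iv$ be the neighbor of $v$ in direction $i$. Let $M(\sigma)$ be the graded vector space with a basis of pairs $(v,m)$, where $v$ is a vertex of $\sigma$ and $m=\prod_i x_i^{a_i}$ is a monomial in variables indexed by the directions of $\sigma$. The degree of $(v,m)$ is the degree of $m$.

We think of $(v,m)$ as a walk that takes $a_i$ steps in direction $i$. Its \emph{start} is $v$, its \emph{end} is $\prod_i\tau_i^{a_i}v$, and its \emph{carrier} is the face through $v$ with directions $\{i\mid a_i>0\}$. Let $M^\circ(\sigma)$ be the span of the walks with carrier $\sigma$. For a subcomplex $\Gamma$ of $K$, set
\[
M(\Gamma)=\bigoplus_{\sigma\in\Gamma}M^\circ(\sigma).
\]
With the coordinate projections as restriction maps, this is a flabby sheaf whose stalk at $\sigma$ is $M(\sigma)$. We call $M=M(K)$ the \emph{link module} of $K$.

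Let $M_v$ be the span of the walks that start at $v$. The directions of a face through $v$ correspond to its edges at $v$, so $M_v$ is identified with the Stanley--Reisner ring $\kk[\lk v]$. Thus
\begin{equation}\label{eq:hilbert}
M=\bigoplus_v\kk[\lk v] \ \ \text{and} \ \ \sum_i\dim M^i\,t^i=\sum_{j}f_j\Big(\frac{2t}{1-t}\Big)^j=\frac{\sum_i h^{sc}_it^i}{(1-t)^n}.
\end{equation}

\subsection{The differential}
On $M(\sigma)$, define commuting operators
\[
X_i(v,m)=(v,x_im) \ \ \text{and} \ \ Y_i(v,m)=(\tau_iv,x_im).
\]
The operator $X_i$ preserves the start of a walk, the operator $Y_i$ preserves its end, and $X_i^2=Y_i^2$ preserves both. Set
\[
X=\sum_iX_i,\qquad Y=\sum_iY_i,\qquad \partial=X+Y.
\]
The walks $X_i(v,m)$ and $Y_i(v,m)$ have the same carrier. It lies in a face $\rho$ of $\sigma$ exactly when the carrier of $(v,m)$ lies in $\rho$ and $i$ is a direction of $\rho$. Hence $X$ and $Y$ commute with restriction, and they define endomorphisms of the sheaf. In characteristic two, we have $\partial^2=\sum_i(X_i^2+Y_i^2)=0$.

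\begin{lemma}\label{lem:resolution}
The complex of sheaves $\Gamma\mapsto (M(\Gamma),\partial)$ is a flabby resolution of the constant sheaf $\kk$.
\end{lemma}

\begin{proof}
If $\sigma$ is an edge, then $M(\sigma)=\kk[x]\otimes\kk^2$ and $\partial=x\otimes(1+\tau)$, where $\tau$ exchanges the two vertices. The kernel and the image of $1+\tau$ are both spanned by the sum of the two vertices. So the cohomology is one-dimensional and lies in degree zero. In general, $M(\sigma)$ is a tensor product of $\dim\sigma$ such complexes, and its cohomology is spanned by $\sum_{v\in\sigma}(v,1)$. These elements are compatible with restriction.
\end{proof}

\subsection{Left and right operators}
Let $p$ be a $\kk$-valued function on the vertices of $K$. Let $p^{\mathrm{s}}$ and $p^{\mathrm{e}}$ be the sheaf endomorphisms that multiply a walk by the value of $p$ at its start and at its end, respectively. Define
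\[
L_p=Yp^{\mathrm{s}}+p^{\mathrm{s}}Y \ \ \text{and} \ \ R_p=Xp^{\mathrm{e}}+p^{\mathrm{e}}X.
\]
For a walk $w$ in $M(\sigma)$ with start $v$ and end $u$, this means that
\begin{equation}\label{eq:operators}
L_pw=\sum_i\big(p(v)+p(\tau_iv)\big)Y_iw \ \ \text{and} \ \ R_pw=\sum_i\big(p(u)+p(\tau_iu)\big)X_iw.
\end{equation}

Given a square, write $\delta p$ for the sum of the values of $p$ at the ends of one diagonal, and $\delta'p$ for the corresponding sum on the other diagonal. We say that two functions $p$ and $q$ are \emph{compatible} if
\[
\delta p\,\delta'q=\delta'p\,\delta q \ \ \text{on every square of $K$.}
\]

\begin{lemma}\label{lem:commute}
For any $p$ and $q$, the operators $R_p$, $L_q$, and $\partial$ commute pairwise. If $p$ and $q$ are compatible, then $R_pR_q=R_qR_p$ and $L_pL_q=L_qL_p$.
\end{lemma}

\begin{proof}
It suffices to work in $M(\sigma)$. Each of $X$ and $p^{\mathrm{e}}$ commutes with each of $Y$ and $q^{\mathrm{s}}$. Hence $R_p$ commutes with $Y$ and $L_q$. Moreover,
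\[
XR_p+R_pX=X^2p^{\mathrm{e}}+p^{\mathrm{e}}X^2=0,
\]
because $X^2=\sum_iX_i^2$ preserves ends. So $R_p$ commutes with $\partial$.

Let $w$ be a walk with end $u$, and put $p_i=p(u)+p(\tau_iu)$ and $q_i=q(u)+q(\tau_iu)$. The coefficient of $X_i^2w$ in $R_qR_pw$ is $p_iq_i$, which is symmetric in $p$ and $q$. For $i\ne j$, consider the square through $u$ with directions $i$ and $j$, and let $\delta$ refer to its diagonal through $u$. Then $\delta'p=p_i+p_j$, and the coefficient of $X_iX_jw$ in $R_qR_pw$ is
\[
p_i(q_i+\delta q)+p_j(q_j+\delta q)=p_iq_i+p_jq_j+\delta'p\,\delta q.
\]
This is symmetric in $p$ and $q$ when they are compatible.

The involution that reverses walks, exchanging start and end, conjugates $X$ to $Y$ and $R_p$ to $L_p$. This gives the remaining assertions.
\end{proof}

A \emph{$W$-function} is a function on the vertices that is constant on each region of the wall $W$. On any face, a $W$-function depends only on the coordinates whose directions belong to $W$. The side function $s_W$, when it exists, is an example.

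\begin{lemma}\label{lem:compatible}
Every $W$-function is compatible with $s_W$, and with every $W'$-function for $W'\neq W$.
\end{lemma}

\begin{proof}
Let $p$ be a $W$-function, and fix a square. If no direction of the square belongs to $W$, then $\delta p=\delta'p=0$. If exactly one does, then $\delta p=\delta'p$. In that case, we also have $\delta q=\delta'q$ when $q$ is $s_W$ or a $W'$-function. If both directions belong to $W$, then $\delta q=\delta'q=0$ for these $q$.
\end{proof}

\section{Artinian reductions of the link module}\label{sec:reductions}

Throughout this section, we assume that $K$ is connected, $\beta_1=0$, and every vertex link is Cohen--Macaulay of dimension $n-1$ over $\F$. A \emph{commuting system} is a sequence $\theta_1,\ldots,\theta_r$ of sheaf endomorphisms, each a linear combination of operators $L_p$ and $R_p$, that commute with one another. By Lemma~\ref{lem:commute}, they also commute with $\partial$.

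\subsection{The twisted Koszul complex}
Let $\Lambda$ be the exterior algebra on $r$ generators, and let $\iota_1,\ldots,\iota_r$ be the contractions with the dual basis. For a commuting system, set
\[
C(\theta_1,\ldots,\theta_r)=M\otimes\Lambda, \ \ \text{with differential} \ \ \partial+\sum_{j=1}^r\theta_j\otimes\iota_j.
\]
We grade this complex by the degree in $M$ alone. The differential has degree one, and its square is zero because its summands commute and have square zero.

\begin{proposition}\label{prop:koszul}
The $i$-th cohomology of $C(\theta_1,\ldots,\theta_r)$ has dimension $2^r\beta_i$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}_s$ be the complex of flabby sheaves $\Gamma\mapsto M(\Gamma)\otimes\Lambda^{\le s}$, with the same differential. By Lemma~\ref{lem:resolution}, the quotient $\mathcal{C}_s/\mathcal{C}_{s-1}$ is a resolution of the constant sheaf with stalk $\Lambda^s$. By induction on $s$, the complex $\mathcal{C}_s$ is a resolution of a sheaf $\mathcal{V}_s$, and there are exact sequences of sheaves
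\[
0\longrightarrow\mathcal{V}_{s-1}\longrightarrow\mathcal{V}_s\longrightarrow\Lambda^s\longrightarrow0.
\]
Suppose that $\mathcal{V}_{s-1}$ is constant. Its first cohomology vanishes because $\beta_1=0$, so the global sections of $\Lambda^s$ lift to $\mathcal{V}_s$. A linear choice of lifts splits the sequence, and hence $\mathcal{V}_s$ is constant. We conclude that $\mathcal{C}_r$ is a flabby resolution of the constant sheaf of rank $2^r$. Its complex of global sections is $C(\theta_1,\ldots,\theta_r)$.
\end{proof}

\subsection{Systems of parameters}
A commuting system $\theta_1,\ldots,\theta_n$ is a \emph{system of parameters} if
\begin{equation}\label{eq:parameters}
M(\sigma)^{i+1}=\sum_{j=1}^n\theta_jM(\sigma)^i \ \ \text{for every facet $\sigma$ and every $i\ge0$.}
\end{equation}
Given a system of parameters, we set $A=M/\sum_j\theta_jM$. The differential $\partial$ descends to $A$.

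\begin{lemma}\label{lem:regular}
A system of parameters is a regular sequence on $M$. In particular, $\dim A^i=h^{sc}_i$ for $i\le n$, and $A^i=0$ for $i>n$.
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $E_j$ act on each $M(\sigma)$ as the $j$-th elementary symmetric polynomial in the $X_i^2$. These operators commute with restriction. Since each $X_i^2$ preserves starts and ends, they also commute with all $L_p$ and $R_p$. On $M_v=\kk[\lk v]$, they act as the elementary symmetric polynomials in the squares of the variables, which form a homogeneous system of parameters of this ring. The links are Cohen--Macaulay, so $M$ is a finitely generated free module over $\kk[E_1,\ldots,E_n]$. It follows that $M$ is a graded Cohen--Macaulay module of dimension $n$ over the polynomial ring $\kk[E_1,\ldots,E_n,\theta_1,\ldots,\theta_n]$.

Restriction embeds $M$ in the direct sum of the $M(\sigma)$ over the facets $\sigma$. By \eqref{eq:parameters}, this direct sum is finitely generated over $\kk[\theta_1,\ldots,\theta_n]$. So is its submodule $M$, and hence $A$ is finite-dimensional. Since $M$ is Cohen--Macaulay of dimension $n$, the sequence $\theta_1,\ldots,\theta_n$ is regular. The last assertion follows from \eqref{eq:hilbert}.
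\end{proof}

\begin{proposition}\label{prop:cohomology}
For a system of parameters $\theta_1,\ldots,\theta_n$, we have
\[
\dim H^i(A,\partial)=2^n\beta_i \ \ \text{for all $i$.}
\]
If $\theta_1,\ldots,\theta_n,\ell$ is a commuting system, then $\ell$ induces the zero map from $H^i(A,\partial)$ to $H^{i+1}(A,\partial)$.
\end{proposition}

\begin{proof}
Write $C=C(\theta_1,\ldots,\theta_n)$. Projection to $M\otimes\Lambda^0$, followed by the quotient map, is a map of complexes $C\to A$. Give $M^i\otimes\Lambda^s$ weight $i+s$, and give $A^i$ weight $i$. Then $\partial$ raises the weight by one, and $\sum_j\theta_j\otimes\iota_j$ preserves it. The resulting decreasing filtrations are finite in each degree. On associated graded complexes, $C\to A$ is the augmentation of the usual Koszul complex, which is a quasi-isomorphism by Lemma~\ref{lem:regular}. Hence $C\to A$ is a quasi-isomorphism, and the first assertion follows from Proposition~\ref{prop:koszul}.

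For the second assertion, consider the exact sequence of complexes
\[
0\longrightarrow C\longrightarrow C(\theta_1,\ldots,\theta_n,\ell)\longrightarrow C\longrightarrow0,
\]
whose connecting maps are induced by $\ell$. By Proposition~\ref{prop:koszul}, the cohomology of the middle term has twice the dimension of the cohomology of $C$ in each degree. So all the connecting maps vanish. The result follows because $C\to A$ commutes with $\ell$.
\end{proof}

Let $b_k$ be the rank of $\partial\colon A^{k-1}\to A^k$, so that $b_0=0$.

\begin{corollary}\label{cor:ranks}
For any system of parameters, we have
\[
h^c_k=b_k+2^n\chi_k \ \ \text{for all $1\le k\le n+1$.}
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:regular} and Proposition~\ref{prop:cohomology} give $h^{sc}_k=b_k+b_{k+1}+2^n\beta_k$. Since $\beta_0=1$, we get $h^c_1=h^{sc}_0-2^n=b_1$. The other cases follow by induction, using $h^c_{k+1}=h^{sc}_k-h^c_k$ and $\chi_{k+1}=\beta_k-\chi_k$ for $k\ge1$.
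\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We keep the assumptions of Section~\ref{sec:reductions}. In each construction below, we introduce finitely many indeterminates and take $\kk$ to be the field of rational functions in them over $\F$. A \emph{generic} $W$-function is one whose values on the regions of $W$ are new indeterminates.

\subsection{Nonnegativity}
In coordinates, $M(\sigma)$ is the group algebra of $(\mathbb{Z}/2)^{\dim\sigma}$ over the polynomial ring in the $x_i$. The operators $X_i$ and $Y_i$ are multiplication by $x_i$ and $x_i\tau_i$, and $\tau_i$ is a unit. By \eqref{eq:operators}, the operator $R_{s_W}$ acts on $M(\sigma)$ as the sum of the $x_i$ over the directions $i$ that belong to $W$. If $p$ restricts to the $i$-th coordinate function on $\sigma$, then $R_p$ acts as $x_i$ and $L_p$ acts as $x_i\tau_i$.

\begin{proposition}\label{prop:existence}
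If $K$ satisfies (W1) or (W2), then there is a system of parameters over some field of characteristic two.
\end{proposition}

\begin{proof}
Assume (W1). For each wall $W$, choose generic $W$-functions $p_W$ and $q_W$. For $1\le j\le n$, set
\begin{equation}\label{eq:theta}
\theta_j=\sum_W\big(a_{jW}R_{s_W}+a'_{jW}R_{p_W}+a''_{jW}L_{q_W}\big),
\end{equation}
where the coefficients are further indeterminates. By Lemmas~\ref{lem:commute} and~\ref{lem:compatible}, this is a commuting system.

For fixed $\sigma$ and $i$, condition \eqref{eq:parameters} says that a certain matrix, whose entries are polynomials in the indeterminates, is surjective. Rank cannot increase under specialization. It is therefore enough to verify \eqref{eq:parameters} for one specialization, which may depend on $\sigma$.

Fix a facet $\sigma$ and a wall $W$, and label the directions of $\sigma$ that belong to $W$ by $1,\ldots,r$, where $r\le3$. Suppose that two vertices of $\sigma$ lie in the same region of $W$. Moving one of them along the other directions of $\sigma$ does not change its region, so we may assume that they lie in a common $W$-cube. Since $W$ is reduced, their first $r$ coordinates agree. Hence each of these $r$ coordinate functions on $\sigma$ is the restriction of a $W$-function.

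If $r\ge2$, specialize $p_W$ so that it restricts to the second coordinate. If $r=3$, specialize $q_W$ so that it restricts to the third. The first $r$ of the operators $R_{s_W},R_{p_W},L_{q_W}$ then act as the first $r$ of the elements
\[
x_1+\cdots+x_r,\qquad x_2,\qquad x_3\tau_3,
\]
and these generate the ideal $(x_1,\ldots,x_r)$. As $W$ varies, we obtain $n$ operators in total. Specialize the coefficients in \eqref{eq:theta} so that these operators are $\theta_1,\ldots,\theta_n$. They generate the ideal of elements of positive degree in $M(\sigma)$, which proves \eqref{eq:parameters}.

Now assume (W2). Let $q$ be a function whose values at all the vertices of $K$ are indeterminates, and set
\[
\theta_j=a_jL_q+\sum_Wa_{jW}R_{s_W}.
\]
Only one left operator occurs, so this is again a commuting system. Fix a facet $\sigma$. If its directions belong to distinct walls, then the operators $R_{s_W}$ give $x_1,\ldots,x_n$. Otherwise, exactly two directions belong to the same wall, say $1$ and $2$. The operators $R_{s_W}$ then give $x_1+x_2,x_3,\ldots,x_n$, and we specialize $q$ so that $L_q$ acts as $x_2\tau_2$. We conclude as before.
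\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:nonnegative} and~\ref{thm:morse}]
Theorem~\ref{thm:morse} follows from Proposition~\ref{prop:existence} and Corollary~\ref{cor:ranks}, since $b_k\ge0$. If $K$ is Cohen--Macaulay over $\F$, then its vertex links are Cohen--Macaulay of dimension $n-1$, and its reduced cohomology vanishes below degree $n$. As $n\ge2$, Theorem~\ref{thm:morse} applies. We have $\chi_k=0$ for $k\le n$ and $\chi_{n+1}=\beta_n\ge0$, which gives Theorem~\ref{thm:nonnegative}.
\end{proof}

\subsection{Untwisting the links}
Right operators preserve the start of a walk, so they act on each $M_v=\kk[\lk v]$. At a self-crossing, however, they do not act as multiplication by linear forms. For thin walls, this can be corrected by a change of basis.

Assume that all walls are thin, and choose a generic $W$-function $p_W$ for each wall $W$. Fix a vertex $v$. For an edge $e$ at $v$, let $v_e$ be its other end. If $e$ belongs to $W$, set $\alpha_e=p_W(v)+p_W(v_e)$. Thinness implies that $\alpha_e\ne\alpha_f$ for distinct edges $e$ and $f$ at $v$ in the same wall.

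\begin{lemma}\label{lem:untwist}
There is an isomorphism of graded vector spaces $\kk[\lk v]\to M_v$ under which, for every wall $W$, multiplication by
\[
\sum_{e\in W,\ e\ni v}x_e \qquad\text{and}\qquad \sum_{e\in W,\ e\ni v}\alpha_ex_e
\]
corresponds to $R_{s_W}$ and $R_{p_W}$, respectively.
\end{lemma}

\begin{proof}
Let $S$ be the polynomial ring in the variables $x_e$ for the edges $e$ at $v$, so that $M_v=S/I$ for the Stanley--Reisner ideal $I$. Write $S=\bigotimes_WS_W$, where $S_W$ is the polynomial ring in the variables that belong to $W$. We lift $R_{s_W}$ and $R_{p_W}$ to operators $\omega$ and $\eta$ on the factor $S_W$.

If $W$ has no edge at $v$, then $\omega=\eta=0$. If it has one edge $e$ at $v$, let $Z_e$ be multiplication by $x_e$, and take $\omega=Z_e$ and $\eta=\alpha_eZ_e$. Suppose that $W$ has two edges $e$ and $f$ at $v$. If they span a square, let $\gamma$ be the sum of the values of $p_W$ at its four vertices. Otherwise, let $\gamma=0$. By \eqref{eq:operators}, we may take $\omega$ to be multiplication by $x_e+x_f$, and
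\[
\eta(x_e^ax_f^b)=(\alpha_e+b\gamma)\,x_e^{a+1}x_f^b+(\alpha_f+a\gamma)\,x_e^ax_f^{b+1}.
\]
Comparing coefficients shows that $\omega\eta=\eta\omega$. Define commuting operators
\[
Z_e=\frac{\eta+\alpha_f\omega}{\alpha_e+\alpha_f} \ \ \text{and} \ \ Z_f=\frac{\eta+\alpha_e\omega}{\alpha_e+\alpha_f},
\]
so that $\omega=Z_e+Z_f$ and $\eta=\alpha_eZ_e+\alpha_fZ_f$. The coefficient of $x_e^ax_f^{b+1}$ in $Z_e(x_e^ax_f^b)$ vanishes when $a=0$. Hence the image of $Z_e$ lies in the ideal $(x_e)$, and similarly the image of $Z_f$ lies in $(x_f)$.

We claim that $1$ generates $S_W$ as a module over $\kk[Z_e,Z_f]$. The subspace $\omega S_W^a$ of $S_W^{a+1}$ is the kernel of evaluation at $x_e=x_f=1$. The value of $\eta(x_e^a)$ at this point is $\alpha_e+\alpha_f+a\gamma$. If $a$ is even, or if $e$ and $f$ span no square, this is $\alpha_e+\alpha_f\ne0$. Otherwise it is $p_W(v)+p_W(u)$, where $u$ is the vertex opposite $v$ in the square. This is nonzero because $W$ is reduced. Thus $S_W^{a+1}=\omega S_W^a+\eta S_W^a$ for all $a$, proving the claim.

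Taking the tensor product over all walls, we see that the graded linear map
\[
\Phi\colon S\longrightarrow S,\qquad \prod_ex_e^{a_e}\longmapsto\Big(\prod_eZ_e^{a_e}\Big)(1)
\]
is surjective, and hence bijective. It carries multiplication by $x_e$ to $Z_e$. The $Z_e$ commute, and the image of $Z_e$ lies in $(x_e)$. So if a monomial $m$ is divisible by $x_e$, then so is $\Phi(m)$. Since $I$ is generated by squarefree monomials, we have $\Phi(I)\subseteq I$, and equality follows by comparing dimensions in each degree. Therefore $\Phi$ induces the required isomorphism.
\end{proof}

\subsection{The generalized lower bound}
We use the following form of the generic Lefschetz theorem in characteristic two \cite{PP,APP,KaruXiao}. See also \cite{Adiprasito}.

\begin{theorem}\label{thm:lefschetz}
Let $\Delta$ be a simplicial homology $(n-1)$-sphere over $\F$, and let $\kk$ be a field of characteristic two. Let $\lambda_1,\ldots,\lambda_{n+1}$ be linear forms in $\kk[\Delta]$ whose coefficients are algebraically independent over $\F$. Then multiplication by $\lambda_{n+1}$ on $\kk[\Delta]/(\lambda_1,\ldots,\lambda_n)$ is injective from degree $i$ to degree $i+1$ whenever $2i<n$.
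\end{theorem}

\begin{proof}[Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:sphere}]
For $1\le j\le n+1$, set
\[
\theta_j=\sum_W\big(a_{jW}R_{s_W}+a'_{jW}R_{p_W}\big),
\]
with indeterminate coefficients, and write $\ell=\theta_{n+1}$. This is a commuting system. A thin wall is reduced and has multiplicity at most two, and the proof of Proposition~\ref{prop:existence} uses no left operator for such a wall. Hence $\theta_1,\ldots,\theta_n$ is a system of parameters.

By Lemma~\ref{lem:untwist}, the action of $\theta_j$ on $M_v$ corresponds to multiplication by a linear form in $\kk[\lk v]$. The coefficient of $x_e$ in this form is $a_{jW}+a'_{jW}\alpha_e$, where $W$ is the wall that contains $e$. Each wall has at most two edges at $v$, and they have different values of $\alpha_e$. So these coefficients, taken over all $j$ and $e$, are algebraically independent over the field generated by the values of the $p_W$. Applying Theorem~\ref{thm:lefschetz} to each link, we find that
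\[
\ell\colon A^{k-1}\longrightarrow A^k \ \ \text{is injective for $1\le k\le\tfrac{n+1}{2}$.}
\]

By Proposition~\ref{prop:cohomology}, the cocycles in $A^{k-1}$ form a space of dimension $b_{k-1}+2^n\beta_{k-1}$, and $\ell$ sends them to coboundaries. Therefore
\[
b_k\ge b_{k-1}+2^n\beta_{k-1}.
\]
For $k=1$, Corollary~\ref{cor:ranks} gives $g^c_1=b_1-2^n\ge0$. For $k\ge2$, it gives
\[
g^c_k=b_k-b_{k-1}+2^n(\chi_k-\chi_{k-1})\ge2^n(\beta_{k-1}+\chi_k-\chi_{k-1})=2^{n+1}\chi_k.
\]
This proves Theorem~\ref{thm:lower}. A homology $n$-sphere has $\beta_j=0$ for $0<j<n$, and Corollary~\ref{cor:sphere} follows.
\end{proof}

\begin{remark}\label{rem:limit}
The conditions on the walls are not used in Sections~\ref{sec:module} and~\ref{sec:reductions}. In particular, (Q1) has an affirmative answer for every Cohen--Macaulay complex over $\F$ that admits a system of parameters. However, two independent generic $W$-functions are not compatible on a square in which a reduced wall $W$ crosses itself. Our construction therefore uses only one generic $W$-function on each side, in addition to $s_W$. This is the source of the bound on the multiplicity in (W1).
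\end{remark}

\end{document}
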